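\documentclass[]{article}
\usepackage{amsfonts}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar{\lambda}}
\newcommand{\wS}{\widetilde{S}}

\begin{document}

\title{Convergence of the quasi-classical $\db$-dressing method and exact KP
solutions for the Whitham hierarchy of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-classical asymptotics of scalar nonlocal $\db$-problems is proved to
all orders, on the plane and on compact Riemann surfaces of any genus. The data
need not be small. They are subject to a stability condition, which is
necessary and sufficient for a uniform elliptic estimate. It is shown that
every smooth elliptic solution of the quasi-classical $\db$-problem is a limit
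of this kind. As a consequence, every holomorphic solution of the dKP hierarchy
is locally the limit of holomorphic KP $\tau$-functions. In positive genus,
exact KP solutions are constructed which are asymptotic to finite-gap waves
modulated by the Whitham hierarchy. Real nonsingular solutions are also
discussed.
\end{abstract}

\section{Introduction}

Dispersionless and Whitham hierarchies \cite{Kr88,Kr94,TT} are expected to
describe integrable equations in the limit of weak dispersion. In $1+1$
dimensions this has been confirmed by inverse scattering for the KdV equation
\cite{LL,DVZ}, and by direct estimates for some Schr\"odinger systems
\cite{BKS}. Much less is known for the Kadomtsev--Petviashvili (KP) hierarchy.
Its modulation equations were derived by formal averaging \cite{Kr88,ABW}, and
the general constructions of its solutions with a dispersionless limit produce
formal series \cite{TT09,NZ}. Very recently Quastel and Rodriguez \cite{QR}
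found the weak zero-dispersion limit of the Cauchy problem for the KP-II
equation, with an $O(\eps^2)$ estimate in $L^2$ before breaking. As they point
out, their theorem does not determine the form or the phase of the
oscillations.

An approach based on the nonlocal $\db$-problem of Zakharov and Manakov
\cite{ZM} was proposed by Konopelchenko, Mart\'{\i}nez Alonso and Ragnisco
\cite{KMR,KM}. In \cite{KM} the substitution of a WKB ansatz into this problem
leads to the quasi-classical $\db$-problem
\begin{equation}\label{qc}
S_{\lb}=W(\la,S_\la)
\end{equation}
and to a transport equation for the amplitude. The symmetries of (\ref{qc})
form the Whitham hierarchy of genus zero. Higher transport equations were
obtained in \cite{KMo}, and the dispersionless $\tau$-function in \cite{BK}. In
these works the solvability of the nonlocal problem and the validity of the
ansatz are assumed. Neither is evident, since the operator contains terms of
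size $1/\eps$ and the phase is complex. For a related semiclassical
$\db$-system the accuracy of the WKB approximation was formulated as a
conjecture in \cite{AKMM}.

In this paper we prove that the limit exists and determine which
quasi-classical solutions it produces. We consider, on a compact Riemann
surface of genus $g\ge0$, the problems
\begin{equation}\label{intro1}
\eps\,\psi_{\lb}(\la)=\int_{|\alpha|\le|\eps|^{-1/2}}
K\big(\la+\tfrac12\eps\alpha,\alpha\big)\,\psi(\la+\eps\alpha)\,dm(\alpha).
\end{equation}
Their eikonal equation, an implicit form of (\ref{qc}), is
\begin{equation}\label{eik}
S_{\lb}=H(\la;S_\la,S_{\lb}),\qquad
H(\la;M,q):=\int K(\la,\alpha)\,e^{\alpha M+\bar\alpha q}\,dm(\alpha).
\end{equation}
Suppose that $S$ satisfies an explicit stability condition and, for $g>0$, that
the phases stay away from the theta divisor. We show that the normalized
problem (\ref{intro1}) is then uniquely solvable for small $\eps$, and that
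\begin{equation}\label{intro2}
\psi=e^{S/\eps}\big(\varphi_0+\eps\varphi_1+\dots+\eps^{N-1}\varphi_{N-1}
+O(\eps^N)\big)
\end{equation}
for every $N$, with an explicit $\varphi_0$ (Theorem 1). Conversely, every
smooth solution of (\ref{qc}) with $|W'|<1$ is a stable solution for a suitable
kernel $K$ (Theorem 2).

Two applications are given. In genus zero, every holomorphic solution $F$ of
the dispersionless KP (dKP) hierarchy is locally the leading term of an
expansion $\eps^2\log\tau_\eps\sim F+\eps^2F_1+\eps^4F_2+\dots$, in which the
$\tau_\eps$ are holomorphic KP $\tau$-functions (Theorem 3). In positive genus
we obtain exact KP solutions which are pointwise close to modulated $g$-phase
waves for times of order $1/\eps$. The initial modulation of the spectral curve
can be any real-analytic germ (Theorem 4). To our knowledge, this is the first
justification with error estimates of Krichever's modulation equations for KP
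in arbitrary genus.

These results hold for slow times at which $S$ is smooth and stable. We do not
treat breaking, or the KP Cauchy problem with prescribed $\eps$-independent
data. The standard theorems which we use are stated in the appendix as A1--A5.

\section{Whitham hierarchy on a Riemann surface}

We first fix the notation. Let $\Sigma$ be a compact Riemann surface of genus
$g$, with a marked point $P$ and a local parameter $k^{-1}$ at $P$. Let $G$ be
a domain with $P\notin\overline G$, let $\la$ be an injective holomorphic
coordinate on $G$, and let $Z\subset G$ be a compact set, which will carry the
$\db$-data. For $g=0$ we take the extended plane, $P=\infty$ and $k=\la$. The
notation $f(\la)$ does not imply that $f$ is holomorphic.

By an \emph{integral} we mean a multivalued function $f$ whose differential is
single-valued and has purely imaginary periods. A branch near $P$ is always
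fixed. We write $[f]\in\mathbb R^{2g}$ for the vector of periods of
$df/2\pi i$ over a fixed basis of cycles. The functions $S$ are sought in the
form
\begin{equation}\label{class}
S=S_0+\wS,\qquad S_0=\sum_A T_A\,\Omega^0_A .
\end{equation}
Here $\Omega_A^0$ are finitely many given integrals with meromorphic
differentials, regular on $\overline G$, and the slow times $T_A$ are real. The
unknown $\wS$ is a smooth integral, holomorphic outside $Z$, with $\wS(P)=0$.
The KP hierarchy corresponds to $\Omega_n^0=k^n+O(1/k)$, with no singularities
other than $P$.

For $g=0$ the times may be complex, and (\ref{class}) includes the undressed
functions of the dKP, dmKP and d2DTL hierarchies of \cite{KM}. In the dKP case
we also allow infinitely many times. Then $G=\{|\la|<R_0\}$,
$S_0=\sum T_n\la^n$, and $T$ belongs to the Banach space
\[
X_R=\Big\{T:\ \sum_{n\ge1}|T_n|R^n<\infty\Big\},\qquad R>R_0 .
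\]

A smooth function $\mu$ supported in $Z$, with $|\mu|<1$, defines a new complex
structure $\Sigma_\mu$. Its holomorphic functions are the solutions of
$w_{\lb}=\mu w_\la$. Suppose that $\mu$ depends on $T$, and that all
$\Omega_A=\partial S/\partial T_A$ are Abelian integrals on
$\Sigma_T:=\Sigma_{\mu(T)}$. Wherever $p=\Omega_1$ is a local coordinate, we
have $\partial S/\partial T_A=\Omega_A(p,T)$. Cross-differentiation gives
\begin{equation}\label{whitham}
\frac{\partial\Omega_A}{\partial T_B}-\frac{\partial\Omega_B}{\partial T_A}
+\{\Omega_A,\Omega_B\}=0,\qquad \{f,h\}=f_p\,h_{T_1}-f_{T_1}h_p .
\end{equation}
This is the Whitham hierarchy with the real normalization of
\cite{Kr88,Kr94}. In the KP case with $g=0$ it is the dKP hierarchy
\begin{equation}\label{dkp}
\frac{\partial S}{\partial T_n}=(\la^n)_+ ,
\end{equation}
where $(\cdot)_+$ is the polynomial part with respect to $p=\la+O(1/\la)$.

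Wave functions will be half-forms. We fix a square root of the canonical bundle
of $\Sigma$. A \emph{half-form of characteristic}
$\theta\in\mathbb R^{2g}/\mathbb Z^{2g}$ is a multivalued section of this bundle
with multipliers $e^{2\pi i\theta_j}$ along the basic cycles. In $G$ we write it
as $\chi\sqrt{d\la}$, and $\chi(\la+\eps\alpha)$ denotes the continuation of
$\chi$ along the segment. Multiplication by $e^{f}$, where $f$ is a smooth
integral, adds $[f]$ to the characteristic. A half-form is \emph{normalized} if
it is smooth outside $P$ and near $P$ equals
\begin{equation}\label{norm}
\big(1+c_1k^{-1}+c_2k^{-2}+\dots\big)\sqrt{dk}.
\end{equation}
Since $\sqrt{dk}$ has a simple pole at $P$, the difference of two normalized
half-forms is smooth on $\Sigma$. For $g=0$, (\ref{norm}) is the canonical
normalization $\chi\to1$.

We identify half-forms on $\Sigma$ and on $\Sigma_\mu$ by replacing $d\la$ with
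$d\la+\mu\,d\lb$. If $w$ is a local coordinate on $\Sigma_\mu$, then
$\sqrt{dw}$ has the coefficient $w_\la^{1/2}$, and
$(w_\la)_{\lb}=(\mu w_\la)_\la$. Hence the holomorphic half-forms on
$\Sigma_\mu$ are the solutions of
\begin{equation}\label{CR}
\db_\mu f:=f_{\lb}-\mu f_\la-\tfrac12\mu_\la f=0 .
\end{equation}
We call the pair $(T,\theta)$ \emph{regular} if $\Sigma_T$ carries no nonzero
holomorphic half-form of characteristic $\theta$, that is, if $\theta$ lies
outside the theta divisor. For $g=0$ this always holds. For a regular pair
$\db_\mu$ is invertible by A2. So there is a unique normalized solution
$\mathfrak s(\cdot\,;T,\theta)$ of (\ref{CR}), the Szeg\H{o} kernel of
$\Sigma_T$ with pole at $P$. For $g=0$ one has $\mathfrak s=p_\la^{1/2}$, where
$p=\la+O(1/\la)$ is the basic homeomorphism of the Beltrami equation.

\section{Nonlocal $\db$-problem and stable quasi-classical solutions}

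Let $m$ be a $\sigma$-finite measure on $\mathbb C$. Let $K(\la,\alpha)$ be
measurable, smooth in $\la$, and zero for $\la\notin Z$. For small real
$\eps\neq0$, of either sign, we look for a normalized half-form $\chi$ of a
given characteristic $\beta$ such that
\begin{equation}\label{nl}
\begin{gathered}
\chi_{\lb}=\mathcal R_\eps\chi,\\
\mathcal R_\eps\chi(\la):=\frac1\eps\int_{|\alpha|\le|\eps|^{-1/2}}
K\big(\la+\tfrac12\eps\alpha,\alpha\big)\,
e^{[S_0(\la+\eps\alpha)-S_0(\la)]/\eps}\,\chi(\la+\eps\alpha)\,dm(\alpha).
\end{gathered}
\end{equation}
The right-hand side is supported within distance $|\eps|^{1/2}$ of $Z$ and is
extended by zero to $\Sigma$. The function $\psi=e^{S_0/\eps}\chi$ satisfies
(\ref{intro1}), which does not contain the times. For $g=0$ this is a nonlocal
$\db$-problem of the usual form \cite{ZM}. On Riemann surfaces, $\db$-problems
were used in KP theory by Grinevich \cite{Gr}.

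Let $S$ be a solution of (\ref{eik}) of the form (\ref{class}), and put
\begin{equation}\label{sym}
\begin{aligned}
a(\la,\alpha)&=K(\la,\alpha)\,e^{\alpha S_\la+\bar\alpha S_{\lb}},\\
\sigma(\la,\zeta)&=i\bar\zeta-\int a(\la,\alpha)
\big(e^{i(\alpha\zeta+\bar\alpha\bar\zeta)}-1\big)\,dm(\alpha).
\end{aligned}
\end{equation}
We say that $S$ is \emph{stable} if there are $\delta,c>0$ such that
\begin{gather}
\int\|a(\cdot,\alpha)\|_{C^j}\,e^{\delta|\alpha|}\,dm(\alpha)<\infty
\quad\text{for all } j\ge0, \label{mom}\\
|\sigma(\la,\zeta)|\ge c\,|\zeta|\quad\text{for all }\la\in G,\
\zeta\in\mathbb C. \label{stab}
\end{gather}
Condition (\ref{stab}) is modelled on the ellipticity condition for difference
operators \cite{TW}. It holds, for instance, if
$2\sup_\la\int|\alpha|\,|a|\,dm<1$.

Let us show first that stability implies the ellipticity of (\ref{eik}). Along
$S$ we have
\begin{equation}\label{J}
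H_M=\int\alpha\,a\,dm,\qquad J:=1-H_q=1-\int\bar\alpha\,a\,dm .
\end{equation}
The function $\sigma/i\bar\zeta$ has no zeros for $\zeta\ne0$ and tends to $1$
at infinity. So it has a unique continuous logarithm vanishing at
$\zeta=\infty$. As $|\zeta|\to0$ the function approaches
$J-H_M\,\zeta/\bar\zeta$ uniformly. This limit therefore has modulus at least
$c$, and winding number zero on the unit circle. It follows that
\begin{equation}\label{mu}
|\mu|<1,\qquad \mu:=H_M/J .
\end{equation}
The mean of the limiting logarithm over $\arg\zeta$ is a branch of $\log J$
which is continuous in $\la$ and vanishes outside $Z$. We use it to define
$J^{1/2}$. Since $J\ne0$, equation (\ref{eik}) can be solved for $S_{\lb}$ near
the given solution. It then takes the form (\ref{qc}), with
$W':=\partial W/\partial M=\mu$.

Next we show that a stable solution at $T=T_*$ extends to nearby times. By A1,
$\wS$ is determined by $q=S_{\lb}$. Moreover $\wS_\la=\Pi q$ near $Z$, where
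$\Pi$ is real-linear and bounded in each Sobolev norm $\|\cdot\|_s$. So
(\ref{eik}) becomes the equation
\begin{equation}\label{fix}
q-H(\la;S_{0,\la}+\Pi q,q)=0
\end{equation}
in the space of $H^s$ functions supported in $Z$, $s\ge3$. Since $H^s$ is a
Banach algebra, (\ref{mom}) shows that the left-hand side is analytic in
$(q,T)$ near the given solution.

The linearization of (\ref{fix}) is $\dot q\mapsto J(\dot q-\mu\Pi\dot q)$. The
closed form $(\Pi\dot q)\,d\la+\dot q\,d\lb$ is congruent to
$(\dot q-\mu\Pi\dot q)\,d\lb$ modulo the $(1,0)$-forms of $\Sigma_\mu$. Hence
inverting the linearization means finding a closed form with imaginary periods
and a prescribed $(0,1)$-part on $\Sigma_\mu$. By A1, applied to $\Sigma_\mu$,
there is exactly one such form. The resulting $\dot q$ is supported in $Z$
because $\mu$ is.

The implicit function theorem in $H^3$ now gives a locally unique family
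$S(T)$. Its members are $C^2$ solutions of the elliptic equation (\ref{qc}), so
they are smooth by the Schauder estimates. They are also stable. Indeed, $a$ is
multiplied by $e^{\alpha\Delta S_\la+\bar\alpha\Delta S_{\lb}}$, where the
increments $\Delta S_\la$, $\Delta S_{\lb}$ are uniformly small. Thus
(\ref{mom}) persists with $\delta/2$, while $\sigma$ changes by at most
$2|\zeta|\int|\alpha|\,|\Delta a|\,dm$. Applying the implicit function theorem
at each $T$ in each $H^s$, we see that $S$ is smooth in all its variables.
Differentiation of (\ref{eik}) gives $\Omega_{A,\lb}=\mu\,\Omega_{A,\la}$, so
the family solves the Whitham hierarchy (\ref{whitham}), as in \cite{KM}.

For $g=0$ the operator $\Pi$ is complex-linear, and $S$ is holomorphic in $T$.
For $T\in X_R$ we apply the argument in $X_{R'}$, with $R_0<R'<R$. Balls of
$X_R$ are relatively compact in $X_{R'}$, so every derivative of $S$ is bounded
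near $Z$ on one fixed ball.

Stable solutions are easy to produce. Suppose that $m$ has compact support and
that $\int\|K(\cdot,\alpha)\|_{C^j}dm<\infty$ for all $j$. Replace $K$ by $tK$
and treat $t$ as one more parameter, starting from $t=0$, $S=S_0$. The same
argument gives stable solutions on any compact set of times, provided $t$ is
small. Data which are not small will be obtained in Section 5.

As an example, take a single shift $\alpha\neq0$ with $K=\Gamma(\la)$. Then
(\ref{eik}) reads
\begin{equation}\label{shift}
S_{\lb}=\Gamma\,e^{\alpha S_\la+\bar\alpha S_{\lb}} .
\end{equation}
The factor $e^{\bar\alpha S_{\lb}}$ is due to the fact that $S$ is not
holomorphic. It is missing from the corresponding formula (3.7) of the arXiv
version of \cite{KM}. Put $\kappa=\bar\alpha S_{\lb}$ and
$s=\alpha\zeta+\bar\alpha\bar\zeta$. The equation $\sigma=0$ becomes
$i\bar\alpha\bar\zeta=\kappa(e^{is}-1)$. Its imaginary part is an equation for
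$s$ alone, and its real part then determines $\zeta$. Together with (\ref{mu}),
this shows that stability is equivalent to
\[
\operatorname{Re}\Big(\kappa\,\frac{e^{is}-1}{is}\Big)<\frac12
\quad\text{for all } s\in\mathbb R,\ \la\in Z .
\]
The condition $|\mu|<1$ is only the case $s=0$ of this inequality. For
$\kappa=i$ the inequality holds at $s=0$ and fails at $s=-\pi$.

\section{Quasi-classical limit of the $\db$-problem}

Let $S(T)$ be a family of stable solutions. We put
\begin{equation}\label{ansatz}
\chi=e^{\wS/\eps}\varphi,\qquad \theta=\beta-[\wS]/\eps ,
\end{equation}
and regard $T$ and the characteristic $\theta$ of $\varphi$ as independent
parameters. Let $\int'$ and $\int''$ denote the integrals with respect to $m$
over $|\alpha|\le|\eps|^{-1/2}$ and over the complement. Problem (\ref{nl})
becomes $L_\eps\varphi=0$, where
\begin{equation}\label{L}
\begin{gathered}
L_\eps\varphi=\varphi_{\lb}+\frac1\eps\Big(S_{\lb}\,\varphi
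-\int' a_\eps(\la,\alpha)\,\varphi(\la+\eps\alpha)\Big),\\
a_\eps(\la,\alpha)=K\big(\la+\tfrac12\eps\alpha,\alpha\big)\,
e^{[S(\la+\eps\alpha)-S(\la)]/\eps}.
\end{gathered}
\end{equation}
The change of variable $\la\to\la-\eps\alpha$ shows that the transpose of
$\mathcal R_\eps$ is $-\mathcal R_{-\eps}$. Therefore
\begin{equation}\label{transp}
\int_\Sigma f\,L_\eps\varphi=-\int_\Sigma\varphi\,L_{-\eps}f
\end{equation}
for $H^1$ half-forms $f$, $\varphi$ of opposite characteristics.

\medskip\noindent\textit{Expansion of the operator.}
Let $\nabla_\alpha=\alpha\partial_\la+\bar\alpha\partial_{\lb}$ and
$\la'=\la+\frac12\eps\alpha$. Then
\[
a_\eps=a(\la',\alpha)\,
\exp\int_{-1/2}^{1/2}\big[\nabla_\alpha S(\la'+t\eps\alpha)
-\nabla_\alpha S(\la')\big]\,dt .
\]
The exponent is $O(\eps^2|\alpha|^3)$, so it is bounded on the domain of
$\int'$. On this domain Taylor's formula in $\eps$ gives
\begin{equation}\label{taylor}
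a_\eps=a+\tfrac12\eps\,\nabla_\alpha a+\dots .
\end{equation}
The remainder of order $N$ is bounded in $C^j$ by
$|\eps|^N\|a(\cdot,\alpha)\|_{C^{j+N}}$ times a polynomial in $|\alpha|$. By
(\ref{mom}) such bounds are integrable, and their integrals $\int''$ are
smaller than any power of $\eps$. Differentiation in $T$ only brings in further
polynomial factors.

Equation (\ref{eik}) says that $S_{\lb}=\int a\,dm$. We may therefore write
$L_\eps=\db-N_\eps-E_\eps$, with
\begin{equation}\label{split}
\begin{aligned}
N_\eps\varphi&=\int' a(\la,\alpha)\,
\frac{\varphi(\la+\eps\alpha)-\varphi(\la)}{\eps},\\
E_\eps\varphi&=\int'\frac{a_\eps-a}{\eps}\,\varphi(\la+\eps\alpha)
-\frac{\varphi}{\eps}\int''a .
\end{aligned}
\end{equation}
The $L^2$ norm of the difference quotient is at most
$|\alpha|\,\|\nabla\varphi\|_0$. Hence $N_\eps:H^1\to L^2$ and
$E_\eps:L^2\to L^2$ are bounded uniformly in $\eps$, together with their
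$T$-derivatives. By (\ref{L}), the operator $L_\eps-\db$ and its
$T$-derivatives have norm $O(1/|\eps|)$ on every $H^s$.

To vary $\theta$ near $\theta_*$, we conjugate $L_\eps$ by
$\exp(2\pi i\int_P\omega)$, where $\omega$ is the real harmonic form with
periods $\theta-\theta_*$. This adds a smooth coefficient to $\db$ and
multiplies $a_\eps$ by
$\exp(2\pi i\int_\la^{\la+\eps\alpha}\omega)=1+O(|\eps\alpha|)$. Both changes
can be included in $E_\eps$. So the same bounds hold for the
$\theta$-derivatives.

For smooth $\varphi$ we also expand $\varphi(\la+\eps\alpha)$ in (\ref{split}).
This gives
\begin{equation}\label{Lexp}
L_\eps\varphi=\sum_{j<N}\eps^jL^{(j)}\varphi+O(\eps^N)
\end{equation}
in every $H^s$, with all derivatives in $(T,\theta)$. The $L^{(j)}$ are
differential operators, whose coefficients are supported in $Z$ for $j\ge1$.
From (\ref{J}) and (\ref{taylor}) one finds
\begin{equation}\label{L0}
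L^{(0)}\varphi=J\varphi_{\lb}-H_M\varphi_\la
+\tfrac12\big(J_{\lb}-(H_M)_\la\big)\varphi
=J^{1/2}\,\db_\mu\big(J^{1/2}\varphi\big),
\end{equation}
where $J$ and $H_M$ are the functions of $\la$ defined by (\ref{J}).

\medskip\noindent\textit{Uniform elliptic estimate.}
We claim that, for small $\eps$ and with $C$ independent of $\eps$,
\begin{equation}\label{ell}
\|\varphi\|_1\le C\big(\|L_\eps\varphi\|_0+\|\varphi\|_0\big).
\end{equation}
Suppose first that $\varphi$ is supported in a disc of small radius $d$ centred
at $\la_0\in Z$. Let $N^0_\eps$ be obtained from $N_\eps$ by replacing
$a(\la,\alpha)$ with $a(\la_0,\alpha)$ and integrating over all $\alpha$. On
the plane, $\db-N_\eps^0$ multiplies $e^{i(\la\zeta+\lb\bar\zeta)}$ by
$\sigma(\la_0,\eps\zeta)/\eps$. By (\ref{stab}) and Plancherel's theorem,
\[
\|(\db-N^0_\eps)\varphi\|_0\ge c\,\|\varphi_{\lb}\|_0
=\tfrac c2\,\|\nabla\varphi\|_0 .
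\]
For $|\alpha|\le|\eps|^{-1/2}$ the difference quotient in (\ref{split}) is
supported within distance $d+|\eps|^{1/2}$ of $\la_0$. So (\ref{mom}) with
$j=1$ gives
\[
\|(N_\eps-N_\eps^0)\varphi\|_0\le C\,(d+|\eps|^{1/2})\,\|\nabla\varphi\|_0 .
\]
For a small fixed $d$ and all small $\eps$ we conclude that
$\|\nabla\varphi\|_0\le\frac4c\|(\db-N_\eps)\varphi\|_0$.

If $\varphi$ is supported at a fixed positive distance from $Z$, then
$N_\eps\varphi=0$ for small $\eps$, and the usual estimate for $\db$ applies.
Take a finite partition of unity $\{\rho_i\}$ with supports of these two kinds.
The commutators
\[
[N_\eps,\rho_i]\varphi=\int' a(\la,\alpha)\,
\frac{\rho_i(\la+\eps\alpha)-\rho_i(\la)}{\eps}\,\varphi(\la+\eps\alpha)
\]
are uniformly bounded on $L^2$, and so are $[\db,\rho_i]$ and $E_\eps$. Summing
the estimates for $\rho_i\varphi$, we get (\ref{ell}).

Condition (\ref{stab}) is also necessary for (\ref{ell}). Indeed, take
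$\varphi=f\,e^{i(\la\zeta+\lb\bar\zeta)/\eps}$, with $f$ smooth and supported in
a small disc. Multiply (\ref{ell}) by $|\eps|$ and let $\eps\to0$. By
(\ref{L}) the result is $|\zeta|\,\|f\|_0\le C'\|\sigma(\cdot,\zeta)f\|_0$,
with $C'$ independent of $f$ and $\zeta$. This implies (\ref{stab}).

\medskip\noindent\textit{Solvability.}
Let $(T_*,\theta_*)$ be regular. We claim that at this point, for small $\eps$,
\begin{equation}\label{inv}
\|\varphi\|_1\le C\,\|L_\eps\varphi\|_0 .
\end{equation}
Otherwise there are $\eps_n\to0$ and half-forms $\phi_n$ with $\|\phi_n\|_1=1$
and $\|L_{\eps_n}\phi_n\|_0\to0$. By Rellich's theorem a subsequence converges
in $L^2$ to some $\phi$, and $\phi\ne0$ by (\ref{ell}). For smooth $f$,
(\ref{transp}) and (\ref{Lexp}) give
\[
\int_\Sigma\phi\,L^{(0)}f=\lim\int_\Sigma\phi_n\,L_{-\eps_n}f
=-\lim\int_\Sigma f\,L_{\eps_n}\phi_n=0 .
\]
Since $L^{(0)}$ is skew-symmetric, $L^{(0)}\phi=0$ in the sense of
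distributions. By (\ref{L0}), $J^{1/2}\phi$ is then a nonzero holomorphic
half-form on $\Sigma_{T_*}$. This contradicts regularity.

The $(T,\theta)$-derivatives of $L_\eps:H^1\to L^2$ are bounded uniformly in
$\eps$. So (\ref{inv}), with $2C$ in place of $C$, holds in an
$\eps$-independent neighbourhood $\mathcal U$ of $(T_*,\theta_*)$, which we
take to consist of regular pairs. For fixed $\eps$ the operator
$L_\eps:H^1\to L^2$ differs from $\db$ by a compact operator. By A2 its index
is zero, and so it is invertible. Finally, A2 gives
\[
\|\varphi\|_{s+1}\le C_s\big(\|L_\eps\varphi\|_s+|\eps|^{-1}\|\varphi\|_s\big).
\]
By induction, $L_\eps^{-1}:H^s\to H^{s+1}$ has norm $O(|\eps|^{-s})$. From
$\partial(L_\eps^{-1})=-L_\eps^{-1}(\partial L_\eps)L_\eps^{-1}$ it follows
that its $(T,\theta)$-derivatives of order at most $l$ have norm
$O(|\eps|^{-n(s,l)})$, for some integer $n(s,l)$.

\medskip\noindent\textit{Asymptotic series.}
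We put $\varphi_0=J^{-1/2}\mathfrak s$, and define smooth half-forms
$\varphi_j$ on $\Sigma$ by the transport equations
\begin{equation}\label{transport}
L^{(0)}\varphi_j=-\sum_{i=1}^{j}L^{(i)}\varphi_{j-i},\qquad j\ge1 .
\end{equation}
They are the counterparts of the formal equations of \cite{KM,KMo}. Their
right-hand sides are smooth and supported in $Z$, so they are uniquely solvable
on $\mathcal U$. The sum $\varphi^N=\sum_{j<N}\eps^j\varphi_j$ is normalized.
The form $L_\eps\varphi^N$ vanishes in a punctured neighbourhood of $P$, and we
extend it by zero at $P$. By (\ref{Lexp}) it is $O(\eps^N)$ with all
derivatives. Hence
\[
\varphi=\varphi^N-L_\eps^{-1}\big(L_\eps\varphi^N\big)
\]
is a normalized solution, and by (\ref{inv}) it is the only one. The difference
$\varphi-\varphi^N$ is $O(|\eps|^{N-n(s,l)})$ in $H^{s+1}$, with $l$
derivatives in $(T,\theta)$. Using this bound with $N+n(s,l)$ in place of $N$,
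we improve it to $O(\eps^N)$. We have proved the following result.

\begin{theorem}
Let $S(T)$ be a family of stable solutions of \eqref{eik}, and let
$(T_*,\theta_*)$ be regular. There are a neighbourhood $\mathcal U$ of this
pair and $\eps_0>0$ with the following property. For $(T,\theta)\in\mathcal U$
and $0<|\eps|<\eps_0$, problem \eqref{nl} with $\beta=\theta+[\wS]/\eps$ has
exactly one normalized solution. For every $N\geq1$ it satisfies
\begin{equation}\label{main}
e^{-\wS/\eps}\chi=\sum_{j<N}\eps^j\varphi_j(\cdot\,;T,\theta)+O(\eps^N),
\qquad \varphi_0=J^{-1/2}\mathfrak s .
\end{equation}
The remainder estimate holds in $C^\infty(\Sigma)$, with all derivatives in
$(T,\theta)$, uniformly on $\mathcal U$. For a solution of \eqref{eik}
satisfying \eqref{mom}, condition \eqref{stab} is equivalent to the uniform
estimate \eqref{ell}.
\end{theorem}

For $g=0$ no regularity assumption is needed, and uniformly in the plane
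\begin{equation}\label{g0}
\chi=e^{\wS/\eps}\Big(\sqrt{p_\la/J}+O(\eps)\Big).
\end{equation}
The amplitude has no zeros, so $\eps\,d\chi/\chi\to d\wS$. In particular, for
$g=0$ equation (\ref{eik}) has at most one stable solution for each $T$.

\section{Nonlocal $\db$-data for a given quasi-classical problem}

Now we start from an arbitrary problem (\ref{qc}) and a solution $S$ of the
form (\ref{class}) at $T=T_*$. We call $S$ \emph{elliptic} if the following
holds. The function $W(\la,M)$ is smooth for $|M-S_\la|<r_0$, holomorphic in
$M$, and zero for $\la\notin Z$, and $|W'(\la,S_\la)|<1$.

The obvious way to associate a linear problem with $W$ is to replace $M$ by
$\eps\partial_\la$. This leads to the kernels built from derivatives of the
$\delta$-function which are used in \cite{KM,KMo}. The corresponding symbol is
$i\bar\zeta-W(\la,S_\la+i\zeta)+W(\la,S_\la)$. If $W$ is a polynomial of degree
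$n\ge2$, this symbol has winding number $-1$ on small circles and $n$ on large
ones. So it has zeros other than $\zeta=0$, and the argument of Section 4 does
not apply to such kernels. We shall construct another kernel, with the same $W$
and with no additional zeros.

We introduce the variables $\xi=M-S_\la$, $\eta=q-S_{\lb}$ and the function
\[
w(\la,\xi)=W(\la,S_\la+\xi)-S_{\lb}.
\]
Since $Z$ is compact, there are $\kappa<1$ and $0<r<r_0$ such that
$|w|\le\kappa|\xi|$ for $|\xi|\le r$. Consider the convex tube
\[
\mathcal T=\{(\xi,\eta)\in\mathbb C^2:\ |\eta+\bar\xi|<d\},\qquad
d=(1-\kappa)r/8,
\]
around the real plane $(\xi,\eta)=(i\zeta,i\bar\zeta)$. In the part of
$\mathcal T$ where $r/4<|\xi|<r$ we have $|\eta|\ge\frac12(1+\kappa)|\xi|$.
Hence $|w/\eta|\le2\kappa/(1+\kappa)<1$, and the principal branch
$\ell=\log(1-w/\eta)$ is bounded and holomorphic there.

Let $\rho(\xi)$ be smooth, equal to $1$ for $|\xi|\le r/2$ and to $0$ for
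$|\xi|\ge3r/4$. The form $e^{-\xi\eta}\ell\,\db\rho$ on $\mathcal T$ is
$\db$-closed, bounded, and has bounded support. The function $|\eta+\bar\xi|^2$
is bounded on $\mathcal T$, and its Levi form is the identity. So by A3 the
equation
\begin{equation}\label{horm}
\db v_0=e^{-\xi\eta}\,\ell\,\db\rho
\end{equation}
has a solution of minimal norm in $L^2(\mathcal T)$. The solution operator is
linear, bounded and independent of $\la$. Therefore $v_0$ is a smooth
$L^2$-valued function of $\la$, which vanishes for $\la\notin Z$. We put
$v=e^{\xi\eta}v_0$ and
\begin{equation}\label{Q}
Q(\la;\xi,\eta)=
\begin{cases}
(\eta-w)\,e^{-v}, & |\xi|<r/2,\\
\eta\,e^{\rho\ell-v}, & |\xi|>r/4 .
\end{cases}
\end{equation}
The two expressions agree on the overlap, and both exponents are holomorphic
by (\ref{horm}). Thus $Q$ is holomorphic in $\mathcal T$.

We now restrict to the tube $|\eta+\bar\xi|\le d/2$. The mean value inequality,
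applied to $v_0$ for $|\xi|<r/2$ and to $v_0-e^{-\xi\eta}\rho\ell$ for
$|\xi|>r/4$, shows that $v_0$ and all its derivatives in $\la,\lb$ are bounded
there. Also $\operatorname{Re}(\xi\eta)\le-|\xi|^2+d|\xi|$. Consequently
\begin{equation}\label{Qb}
\|Q(\cdot\,;\xi,\eta)-\eta\|_{C^j}\le C_j\,e^{-|\xi|^2/2},\qquad
|Q(\la;i\zeta,i\bar\zeta)|\ge c\,|\zeta| .
\end{equation}
For the second inequality we use the boundedness of the exponents in
(\ref{Q}), and the fact that $|\eta-w|\ge(1-\kappa)|\zeta|$ on the real plane
for $|\zeta|\le r$.

Fourier inversion on the real plane gives
\begin{equation}\label{four}
\eta-Q(\la;\xi,\eta)=\int_{\mathbb C}b(\la,\alpha)\,
e^{\alpha\xi+\bar\alpha\eta}\,d^2\alpha .
\end{equation}
We have $|e^{\alpha\xi+\bar\alpha\eta}|
=\exp\operatorname{Re}\big(\bar\alpha(\eta+\bar\xi)\big)$. By (\ref{Qb}), in
the integral defining $b$ we may move the plane of integration to
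$\eta+\bar\xi=d\,\alpha/(4|\alpha|)$. This yields
$\|b(\cdot,\alpha)\|_{C^j}\le C_j\,e^{-d|\alpha|/4}$. It follows that
(\ref{four}) holds for $|\eta+\bar\xi|<d/4$. For $\la\notin Z$ we have $Q=\eta$
and $b=0$.

Let $m$ be the area measure plus the unit mass at $\alpha=0$, and let
\begin{equation}\label{K}
K(\la,0)=S_{\lb},\qquad
K(\la,\alpha)=b(\la,\alpha)\,e^{-\alpha S_\la-\bar\alpha S_{\lb}}
\quad(\alpha\ne0),
\end{equation}
with $S$ taken at $T_*$. Then (\ref{mom}) holds, and (\ref{four}) says that
\[
q-H(\la;M,q)=Q(\la;M-S_\la,\,q-S_{\lb}).
\]
In particular $\sigma(\la,\zeta)=Q(\la;i\zeta,i\bar\zeta)$, so (\ref{stab})
follows from (\ref{Qb}). By (\ref{Q}), for small $\xi,\eta$ the equation $q=H$
is equivalent to $q=W(\la,M)$. Thus we arrive at the converse of Theorem 1.

\begin{theorem}
Every elliptic solution $S$ of \eqref{qc} at $T=T_*$ is a stable solution of
\eqref{eik} for some kernel $K$ independent of $T$ and $\eps$. Equations
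\eqref{qc} and \eqref{eik} are equivalent in a $C^1$-neighbourhood of $S$.
Hence $S$ extends to a locally unique family $S(T)$ of solutions of \eqref{qc},
and this whole family is the limit, in the sense of Theorem 1, of solutions of
the problems \eqref{nl} with the kernel $K$.
\end{theorem}

The function $W$ can in turn be recovered from Cauchy data on the axis
$T=(x,0,0,\dots)$. Let $S(\la,x)$ be any family of the form (\ref{class}), for
small real $x$, such that $S_\la$ and $S_{\lb}$ extend to smooth functions
holomorphic in $x$ in a fixed disc. Assume that
\begin{equation}\label{cauchy}
|S_{\lb x}|<|S_{\la x}|\qquad\text{for }x=0,\ \la\in Z .
\end{equation}
For $\la$ near $Z$, the equation $M=S_\la(\la,x)$ has a local solution
$x=X(\la,M)$, smooth and holomorphic in $M$. The function
\begin{equation}\label{Wrec}
W(\la,M)=S_{\lb}\big(\la,X(\la,M)\big)
\end{equation}
vanishes for $\la\notin Z$ and has $W'=S_{\lb x}/S_{\la x}$. So $S(\la,x)$ is an
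elliptic solution of (\ref{qc}) for all small $x$. By Theorem 2 it is the
restriction to the axis of a family of stable solutions. A similar undressing
for the factorization approach to the Whitham hierarchy was given in
\cite{MMM}.

\section{KP and dKP hierarchies}

Let $g=0$, and let $S(T)$ be a family of stable solutions near $T_*\in X_R$. We
write $\partial_n=\partial/\partial T_n$,
$D(\la)=\sum_n n^{-1}\la^{-n}\partial_n$ and $\wS=\sum_n S_n\la^{-n}$ for
$|\la|\ge R_0$. On a fixed ball around $T_*$, Theorem 1 provides the solutions
$\chi_{\pm\eps}$ for both signs of $\eps$. They are holomorphic in $T$, because
$L_{\pm\eps}$ are.

Put $\psi_{\pm\eps}=e^{\pm S_0/\eps}\chi_{\pm\eps}$. These functions solve
(\ref{nl}) with $S_0=0$ in $G$. Since the transpose of $\mathcal R_\eps$ is
$-\mathcal R_{-\eps}$, the integral of
$\big(\psi_\eps(\la,T)\,\psi_{-\eps}(\la,T')\big)_{\lb}$ over $G$ vanishes. By
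Green's formula,
\begin{equation}\label{bil}
\oint_{|\la|=R_0}\psi_\eps(\la,T)\,\psi_{-\eps}(\la,T')\,d\la=0
\end{equation}
for all $T,T'$ in the ball. This is the bilinear identity of the KP hierarchy
in the times $t=T/\eps$. By A4, at each point of the ball there is a formal
$\tau$-function such that
$\log\chi_{\pm\eps}=(e^{\mp\eps D(\la)}-1)\log\tau$.

Write $\eps\log\chi_\eps=\sum_n s_n\la^{-n}$. Applying
$\partial_\la-\eps\sum_j\la^{-j-1}\partial_j$ to the formula for
$\log\chi_\eps$, we get
\begin{equation}\label{dtau}
\eps^2\partial_n\log\tau=f_n(T,\eps):=-n\,s_n
-\eps\sum_{j=1}^{n-1}\partial_js_{n-j}.
\end{equation}
Hence the form $\sum f_n\,dT_n$ is closed. The formula for $\log\chi_{-\eps}$
gives in the same way $\eps^2\partial_n\log\tau=f_n(T,-\eps)$. So $f_n$ is even
in $\eps$.

By (\ref{main}) and (\ref{g0}), the function
$\eps\log\chi_\eps=\wS+\eps\log\varphi$ has an asymptotic expansion in powers
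of $\eps$, uniformly for $|\la|\ge R_0$ and $T$ in the ball. On a smaller ball
Cauchy's inequalities give
\[
|s_n|\le C R_0^n,\qquad |\partial_js_{n-j}|\le CR^jR_0^{n-j},
\qquad\text{so that}\qquad |f_n|\le C'R^n .
\]
The same bounds hold for the coefficients of the expansion and, with an extra
factor $|\eps|^N$, for its remainders. Therefore the formula
\[
\eps^2\log\tau_\eps(T)=\int_0^1\sum_n (T-T_*)_n\,
f_n\big(T_*+t(T-T_*),\eps\big)\,dt
\]
defines a holomorphic $\tau$-function without zeros, and $\eps^2\log\tau_\eps$
has a uniform expansion in powers of $\eps$. The odd terms vanish, since the
expansion is valid for both signs of $\eps$ and $f_n$ is even. The leading term
$F_0$ satisfies $\partial_nF_0=-nS_n$, that is, $\wS=-D(\la)F_0$. So $F_0$ is
the dispersionless $\tau$-function of \cite{TT,BK}.

Conversely, let $F$ be any holomorphic solution of the dKP hierarchy near
$0\in X_R$. By this we mean that $S=S_0-D(\la)F$ satisfies (\ref{dkp}). We
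normalize it by $F(0)=0$. Since $|\partial_nF|\le CR^n$, the function
$s(\la,x)=-(D(\la)F)(x,0,0,\dots)$ is holomorphic for $|\la|>R$ and small $x$,
and it is $O(1/\la)$. Let $\rho$ be smooth, with $\rho=0$ for $|\la|\le1$ and
$\rho=1$ for $|\la|\ge2$. For large $R_1$ put
\[
S^*(\la,x)=x\la+\rho(\la/R_1)\,s(\la,x).
\]
On $Z=\{R_1\le|\la|\le2R_1\}$ we have $S^*_{\la x}=1+O(R_1^{-2})$ and
$S^*_{\lb x}=O(R_1^{-2})$, so (\ref{cauchy}) holds. By Section 5, $S^*$ extends
to a family of stable solutions near $0\in X_{4R_1}$, with $R_0=3R_1$.

For large $\la$, both this family and $S_0-D(\la)F$ solve (\ref{dkp}), and they
coincide on the $x$-axis. The expansion of (\ref{dkp}) in powers of $1/\la$
expresses each $\partial_nS_j$ as a polynomial in finitely many
$\partial_1S_i$. So the values on the axis determine all Taylor coefficients of
the $S_j$ at $T=0$. Since finite sequences are dense in $X_{4R_1}$, we get
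$F_0=F$ near $0$. We summarize these results as follows.

\begin{theorem}
Let $g=0$. For a family of stable solutions near $T_*\in X_R$ and small $\eps$,
problem \eqref{nl} defines KP $\tau$-functions $\tau_\eps$ in the times
$T/\eps$. They are holomorphic and have no zeros on an $\eps$-independent ball
of $X_R$. Uniformly on this ball, for every $N\ge1$,
\begin{equation}\label{genus}
\eps^2\log\tau_\eps=\sum_{h<N}\eps^{2h}F_h(T)+O(\eps^{2N}),\qquad
\wS=-D(\la)F_0 .
\end{equation}
Every holomorphic solution $F$ of the dKP hierarchy near $0\in X_R$, with
$F(0)=0$, occurs as $F_0$ on a ball of some $X_{R'}$, $R'>R$.
\end{theorem}

\section{Modulated finite-gap solutions and Whitham hierarchy}

Now let $g\ge1$ and $S_0=\sum_{n\le n_0}T_n\Omega_n^0$, with any $n_0\ge3$. Let
$S(T)$ be a smooth family of stable solutions on an open set of real times. We
fix a characteristic $\theta_0$ and solve (\ref{nl}) with
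$\beta=\theta_0-[S_0]/\eps$. Then the characteristic of $\varphi$ in
(\ref{ansatz}) is the fast phase
\begin{equation}\label{phase}
\theta_\eps(T)=\theta_0+\Phi(T)/\eps,\qquad \Phi(T):=-[S(T)] .
\end{equation}
Let $\mathcal C$ be a compact set of regular pairs. We cover it by finitely
many of the neighbourhoods given by Theorem 1, and consider the times for which
$(T,\theta_\eps(T))$ lies in their union.

The half-form $\psi=e^{S_0/\eps}\chi=e^{S/\eps}\varphi$ has the characteristic
$\theta_0$ and satisfies (\ref{intro1}). Neither of these conditions involves
$T$. Near $P$ we have
\[
\psi=e^{\sum T_nk^n/\eps}\big(1+\psi_1k^{-1}+\dots\big)\sqrt{dk}.
\]
The standard dressing argument \cite{Kr77,ZM} now applies. There is a unique
monic operator $B_n$ of order $n$ in $\eps\partial_1$ such that
\[
(\eps\partial_n-B_n)\psi=e^{\sum T_jk^j/\eps}\,O(1/k)\sqrt{dk}.
\]
The product of this half-form with $e^{-S/\eps}$ is smooth on $\Sigma$ and is
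annihilated by $L_\eps$. By (\ref{inv}) it vanishes. Thus
$\eps\partial_n\psi=B_n\psi$, where $B_2=\eps^2\partial_1^2+u_\eps$ and
$u_\eps=-2\eps\,\partial_1\psi_1$. The function $u=u_\eps$ is therefore an exact
solution of the KP hierarchy. In particular,
\begin{equation}\label{kp}
u_{T_1T_3}=\tfrac32(u\,u_{T_1})_{T_1}+\tfrac34u_{T_2T_2}
+\tfrac14\eps^2u_{T_1T_1T_1T_1}.
\end{equation}

To find its asymptotics we write, near $P$,
\[
S=\sum T_nk^n+S_1(T)\,k^{-1}+\dots,\qquad
\varphi=\big(1+\gamma(T,\theta,\eps)\,k^{-1}+\dots\big)\sqrt{dk}.
\]
Then $\psi_1=S_1/\eps+\gamma(T,\theta_\eps(T),\eps)$, and so
\[
u_\eps=-2\partial_1S_1-2\big(\partial_1\Phi\cdot\nabla_\theta
+\eps\,\partial_1\big)\gamma\,\Big|_{\theta=\theta_\eps(T)} .
\]
By Theorem 1, $\gamma\sim\sum\eps^j\gamma_j(T,\theta)$ with all derivatives,
and $\gamma_0$ is the coefficient $c_1$ in the expansion (\ref{norm}) of
$\mathfrak s$. Hence $u_\eps$ has a complete expansion with the leading term
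\begin{equation}\label{u0}
u_0(T,\theta)=-2\partial_1S_1-2\,\partial_1\Phi\cdot\nabla_\theta\gamma_0 .
\end{equation}

To identify this term we freeze $T$. The $\Omega_n=\partial_nS$ are the Abelian
integrals on $\Sigma_T$ with imaginary periods and expansions
$k^n+\partial_nS_1\,k^{-1}+\dots$ at $P$. They satisfy
$[\Omega_n]=-\partial_n\Phi$. Consider
\[
\Psi(t)=e^{\sum t_n\Omega_n}\,
\mathfrak s\Big(\cdot\,;T,\ \theta+\sum t_n\partial_n\Phi\Big).
\]
This half-form has the fixed characteristic $\theta$ and is holomorphic on
$\Sigma_T\setminus\{P\}$. Near $P$ it equals
$e^{\sum t_nk^n}(1+O(1/k))\sqrt{dk}$. So it is the Baker--Akhiezer function of
$(\Sigma_T,P,k)$ \cite{Kr77}. The corresponding finite-gap solution is
\[
-2\frac{\partial}{\partial t_1}\Big(\sum t_n\partial_nS_1
+\gamma_0\big(T,\theta+\sum t_n\partial_n\Phi\big)\Big)
=u_0\Big(T,\theta+\sum t_n\partial_n\Phi\Big).
\]

It remains to see which modulations can occur. Let $G$ be a small coordinate
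disc in which $d\Omega_1^0\ne0$. A quadratic differential orthogonal to all
smooth Beltrami coefficients supported in $G$ vanishes in $G$, and hence
everywhere. By A5 we can therefore choose functions $q_j\in C_0^\infty(G)$ such
that the coefficients $q_j/\Omega^0_{1,\la}$ represent a real basis of the
tangent space to the Teichm\"uller space of $(\Sigma,P)$. Let $\wS^{j}$ be the
integrals with $\wS^{j}_{\lb}=q_j$ given by A1, and put
\[
S(\la,x)=x\,\Omega_1^0+\sum_j y_j(x)\,\wS^{j},
\]
where the $y_j$ are real-valued, real-analytic, and $y_j'(0)=0$. Condition
(\ref{cauchy}) holds, so by Section 5 these data extend to a family of stable
solutions. On the $x$-axis its Beltrami coefficient is
\[
\mu=\frac{\sum_j y_j'\,q_j}{\Omega^0_{1,\la}+\sum_j y_j'\,\Pi q_j}.
\]
By A5, the map $(y_j')\mapsto(\Sigma_\mu,P)$ is real-analytic, and its
differential at the origin is invertible. It is thus a real-analytic chart of
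the Teichm\"uller space. Since the $y_j'(x)$ are arbitrary germs vanishing at
$x=0$, we have proved the following result.

\begin{theorem}
Let $g\ge1$, let $S(T)$ be a smooth family of stable solutions, and let
$\mathcal C$ be a compact set of regular pairs. For small $\eps$, problem
\eqref{nl} defines an exact solution $u_\eps$ of the KP hierarchy in the times
$T_1/\eps,\dots,T_{n_0}/\eps$. For every $N\ge1$,
\begin{equation}\label{mod}
u_\eps(T)=\sum_{j<N}\eps^j\,u_j\Big(T,\ \theta_0+\frac{\Phi(T)}{\eps}\Big)
+O(\eps^N),
\end{equation}
uniformly for $(T,\theta_\eps(T))\in\mathcal C$. The $u_j$ are smooth on the
set of regular pairs, and $u_0(T,\cdot)$ is the $g$-phase finite-gap wave of
the curve $(\Sigma_T,P,k)$. The Abelian integrals of these curves obey the
Whitham equations \eqref{whitham}. For a suitable kernel, the curves
$(\Sigma_{(x,0,\dots,0)},P)$ follow any prescribed germ of a real-analytic path
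in the Teichm\"uller space.
\end{theorem}

\section{Real nonsingular solutions}

In general the solutions (\ref{mod}) are complex, and their leading term has
poles on the theta divisor. Here we describe a reduction for which they are
real and the restriction on the phases disappears. It is based on the classical
reality conditions for finite-gap solutions of KP-II \cite{DN}.

Suppose that $\Sigma$ has an antiholomorphic involution $\iota$ with $g+1$
fixed ovals. Assume that $\iota P=P$, $\iota G=G$, $k\circ\iota=\bar k$ and
$\la\circ\iota=\lb$. Let $m$ be invariant under complex conjugation, and let
\begin{equation}\label{real}
K(\lb,\bar\alpha)=\overline{K(\la,\alpha)},\qquad S\circ\iota=\overline S .
\end{equation}
For the small kernels of Section 3, the second condition follows from the first
by local uniqueness. Under (\ref{real}) the map $\iota$ is antiholomorphic on
every $\Sigma_T$.

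Let $\mathcal D$ be a divisor with one point on each of the $g$ ovals which do
not contain $P$. Every line bundle of degree zero has a flat unitary structure.
So we can choose $\theta_0$ for which there is a normalized meromorphic
half-form $h$ on $\Sigma$, of characteristic $\theta_0$, with divisor
$\mathcal D-P$. The ratio $\overline{\iota^*h^2}/h^2$ is holomorphic, has
unitary multipliers, and equals $1$ at $P$. By the maximum principle it equals
$1$ everywhere.

It follows that the operation $hf\mapsto h\,\overline{f\circ\iota}$, where $f$
is a function, acts locally on coefficients as
$\psi(\la)\mapsto\mathrm{const}\cdot\overline{\psi(\lb)}$. It preserves
equation (\ref{intro1}) and the normalization of $\psi$. Wherever the solution
$\psi$ is unique, it is invariant under this operation, and then $u_\eps$ is
real.

Let $V$ be the image in $\mathbb R^{2g}/\mathbb Z^{2g}$ of the eigenspace
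$\iota^*=-1$ of $H^1(\Sigma,\mathbb R)$. This eigenspace is rational, so $V$ is
a compact subtorus. By (\ref{real}), $\theta_\eps(T)\in\theta_0+V$ for all $T$
and $\eps$. We claim that all pairs $(T,\theta)$ with $\theta\in\theta_0+V$ are
regular.

Indeed, write $\theta=\theta_0-[\Lambda]$, where
$\Lambda=2\pi i\int_P\omega$ and $\omega$ is a real harmonic form with
$\iota^*\omega=-\omega$. To each holomorphic half-form $\phi$ of characteristic
$\theta$ on $\Sigma_T$ there corresponds the single-valued function
$f=e^\Lambda\phi/h$. The space of these functions is invariant under
$f\mapsto\overline{f\circ\iota}$. If it is nonzero, it therefore contains a
nonzero $f$ which is real on the ovals.

Take an oval which does not contain $P$, and suppose that $\phi$ has no zero on
it. Then on this oval $f$ has no zeros and exactly one simple pole. So it
changes sign exactly once along a closed curve, which is impossible. Hence
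$\phi$ has at least $g$ zeros, whereas by A2 it has $g-1$. This proves the
claim.

We may therefore take for $\mathcal C$ the product of $\theta_0+V$ with any
compact set of times in the domain of $S$. On such a set, $u_\eps$ is a smooth
real solution of the KP-II equation (\ref{kp}) for all small $\eps$, and the
expansion (\ref{mod}) holds uniformly, with no exceptional phases.

\bigskip
\noindent\textbf{APPENDIX}
\medskip

Here we state the known results used in the text. In A1 and A2 the surface is
compact, of genus $g$.

\medskip\noindent\textbf{A1} (Hodge decomposition \cite{GH}).
Every $(0,1)$-form $\nu$ can be written as $\db f+\bar v$, where $v$ is a
holomorphic differential. The forms $df$ and $v$ are unique, and depend
continuously on $\nu$ in each $H^s$. A holomorphic differential with imaginary
periods is zero. Consequently $df+\bar v-v$ is the only closed form with
imaginary periods whose $(0,1)$-part is $\nu$.

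\medskip\noindent\textbf{A2} (Riemann--Roch theorem and ellipticity \cite{GH}).
For a holomorphic line bundle of degree $g-1$, such as a bundle of half-forms,
the operator $\db:H^{s+1}\to H^s$ is Fredholm of index zero, and
$\|\varphi\|_{s+1}\le C_s(\|\db\varphi\|_s+\|\varphi\|_s)$. A nonzero
holomorphic section has $g-1$ zeros, counted with multiplicity. The bundles
which have such a section form the theta divisor.

\medskip\noindent\textbf{A3} (H\"ormander \cite[Lemma 4.4.1]{Ho}).
Let $\mathcal T\subset\mathbb C^n$ be a pseudoconvex domain which carries a
bounded smooth function with Levi form equal to the identity. Then every
$\db$-closed $(0,1)$-form $\nu\in L^2(\mathcal T)$ equals $\db v$ for some $v$
with $\|v\|_{L^2}\le C\|\nu\|_{L^2}$. The solution of minimal norm depends
linearly on $\nu$.

\medskip\noindent\textbf{A4} (Date, Jimbo, Kashiwara and Miwa \cite{DJKM}).
Let $\psi^\pm=e^{\pm\sum t_n\la^n}\chi^\pm$, where $\chi^\pm=1+O(1/\la)$ are
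formal series in $1/\la$ whose coefficients are power series in the times.
Suppose that $\operatorname{res}_\la(\psi^-\,\partial^I\psi^+)=0$ for every
monomial $\partial^I$ in the $\partial/\partial t_n$. Then $\psi^+$ is a wave
function of the KP hierarchy, and there is a $\tau$-function, unique up to a
constant factor, such that
$\chi^\pm=\tau(t_1\mp\la^{-1},\,t_2\mp\frac12\la^{-2},\dots)/\tau(t)$.

\medskip\noindent\textbf{A5} (Ahlfors and Bers, see \cite{Hu}).
For $g\ge1$, the map which sends $\mu$ to the point $(\Sigma_\mu,P)$ of the
Teichm\"uller space is holomorphic. The cotangent space at $\mu=0$ consists of
the quadratic differentials which are holomorphic except for at most a simple
pole at $P$. The differential of the map is given by integration of $\mu$
against them.

\end{document}
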